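\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Hs}{\widetilde H^s(\Omega)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Anisotropic fractional conductivity without a gauge condition]{The anisotropic fractional conductivity problem without a gauge condition}
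\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional gradient, Calder\'on problem, conductivity equation, double divergence form, unique continuation}
\subjclass[2020]{Primary 35R30; secondary 26A33, 35B60, 35R11}

\begin{document}

\begin{abstract}
We consider the inverse problem for the fractional conductivity equation with a two-point matrix coefficient $A(x,y)$. The coefficient is bounded, measurable and elliptic, and has product form when one point lies outside the domain. Inside the domain it is otherwise arbitrary. We show that partial exterior Dirichlet-to-Neumann data determine the whole operator, that is, the symmetrized coefficient in the direction $x-y$. No a priori relation between the interior values of the two coefficients is assumed. In the plane no regularity is needed. In dimensions three and four none is needed for all but countably many orders $s$. In every dimension and for every order it suffices that a normalized one-point matrix attached to one of the two coefficients be Lipschitz. This removes the gauge and isotropy hypotheses from a theorem of Covi, and extends the $L^\infty$ theorem of Uhlmann and Zimmermann to non-separable and anisotropic coefficients.
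\end{abstract}

\maketitle

\section{Introduction}

Fix $s\in(0,1)$ and a bounded open set $\Omega\subset\R^n$, with exterior $\Omega_e:=\R^n\setminus\overline\Omega$. To a matrix function $A\in L^\infty(\R^{2n},\R^{n\times n})$ one associates the operator
\[
\mathbf C^s_Au:=(\nabla\cdot)^s\big(A(x,y)\cdot\nabla^su\big),
\]
where $\nabla^s$ and $(\nabla\cdot)^s$ are the two-point fractional gradient and divergence of \cite{DGLZ12,Cov20a}. If $u^f$ solves
\begin{equation}\label{direct}
\mathbf C^s_Au=0\ \text{ in }\Omega,\qquad u=f\ \text{ in }\Omega_e,
\end{equation}
the Dirichlet-to-Neumann (DN) map is $\Lambda_Af:=\mathbf C^s_Au^f|_{\Omega_e}$. Given non-empty open sets $W_1,W_2\subset\Omega_e$, we want to know what can be deduced from
\begin{equation}\label{data}
\Lambda_{A_1}f|_{W_2}=\Lambda_{A_2}f|_{W_2}\qquad\text{for all }f\in C_c^\infty(W_1).
\end{equation}

This problem was posed by Covi \cite{Cov22}. He noted that only the symmetrization
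\[
A^\sym(x,y):=\tfrac14\big(A(x,y)+A(x,y)^T+A(y,x)+A(y,x)^T\big)
\]
is visible, and asked whether \eqref{data} implies $A_1^\sym=A_2^\sym$. For $n\ge2$ it does not (Remark \ref{gauge}), because the operator depends only on the \emph{directional conductivity}
\begin{equation}\label{directional}
a(x,y):=A^\sym(x,y):(\theta\otimes\theta),\qquad\theta:=\frac{x-y}{|x-y|}.
\end{equation}
The right question is therefore the following.

\medskip
\textbf{Q:} \emph{Does \eqref{data} imply $a_1=a_2$, or equivalently $\mathbf C^s_{A_1}=\mathbf C^s_{A_2}$?}
\medskip

Inverse problems with exterior data originate in \cite{GSU20}. For isotropic and separable coefficients $A=c(x)c(y)\Id$, uniqueness was proved by a fractional Liouville reduction in \cite{Cov20a,CRZ22,RZ24}. Uhlmann and Zimmermann \cite{UZ26} recently obtained it for all elliptic $c\in L^\infty(\R^n)$ when $W_1=W_2$. Lin \cite{Lin26} recovers translation invariant kernels from several classes of angular densities. Fractional powers of anisotropic local operators, which form a different family, are treated in \cite{GU21,FGKU21,FGK25}.

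For general two-point matrices, the closest result is \cite[Theorem 1.2]{Cov22}. It concerns coefficients of class $C^{2s+\eps}$ which are isotropic when one point is exterior, and it assumes that they are \emph{in gauge}:
\begin{equation}\label{ingauge}
A_2^\sym(x,y)=(1+\rho(x))(1+\rho(y))A_1^\sym(x,y)\quad\text{for some }\rho\in C_c^\infty(\Omega).
\end{equation}
Thus the unknown there is one scalar function of $n$ variables. We recover the function $a$ of $2n$ variables. The only structural hypothesis we keep is a weaker form of the exterior condition of \cite{Cov22}. Without some such condition uniqueness fails (Proposition \ref{diffeo}).

\begin{definition}\label{admissible}
A coefficient $A\in L^\infty(\R^{2n},\R^{n\times n})$ is \emph{admissible} if:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} there is $\nu>0$ with $A^\sym(x,y)\ge\nu\,\Id$ almost everywhere;
\item\label{H2} there are a measurable matrix function $\gamma$ on $\R^n$ and a positive function $\tau$ with $\tau,1/\tau\in L^\infty(\R^n\setminus\Omega)$, such that
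\[
A^\sym(x,y)=\tau(y)\gamma(x)\qquad\text{for a.e. }x\in\R^n,\ y\in\R^n\setminus\Omega .
\]
\end{enumerate}
We call $\sigma:=\gamma/\tr\gamma$ the \emph{profile} of $A$.
\end{definition}

Objects attached to $A_j$ will carry the index $j$. We consider two settings for the measurements:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $\tau_1=\tau_2$ and $\Omega$ is Lipschitz, while $W_1$ and $W_2$ are arbitrary;
\item\label{M2} $W_1\cap W_2\ne\emptyset$, while $\tau_1$, $\tau_2$ and $\Omega$ are arbitrary.
\end{enumerate}
If $W_1,W_2$ are disjoint and $\tau$ is unknown, uniqueness can fail even in the separable isotropic case \cite{RZ23}.

\begin{theorem}\label{main}
Let $s\in(0,1)$, let $A_1,A_2$ be admissible, and assume \ref{M1} or \ref{M2}. Suppose that $n\le2$, or that $\sigma_1$ is Lipschitz. Then \eqref{data} holds if and only if $a_1=a_2$ almost everywhere in $\R^{2n}$.
\end{theorem}

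For $n\ge3$ and rougher profiles we have a second result. Put
\begin{equation}\label{sstar}
s_*:=\begin{cases}1&\text{if $\sigma_1|_\Omega$ is uniformly continuous},\\ \min\big\{1,\frac n{2n-4}\big\}&\text{otherwise}.\end{cases}
\end{equation}
Note that $s_*>1/2$ always, and that $s_*=1$ for every admissible coefficient if $n=3$ or $n=4$.

\begin{theorem}\label{generic}
Let $n\ge3$, let $\Omega$ be Lipschitz and let $A_1$ be admissible. There is an at most countable set $S\subset(0,s_*)$, depending only on $\sigma_1|_\Omega$, with the following property. Let $s\in(0,s_*)$, let $A_2$ be admissible, and assume either \ref{M1}, or \ref{M2} with $\Omega_e$ connected. If $s\notin S$, or if $\sigma_1=\sigma_2$ in $\Omega$, then \eqref{data} holds if and only if $a_1=a_2$ almost everywhere in $\R^{2n}$.
\end{theorem}

Neither theorem asks for any regularity of $A_2$, of $\tr\gamma_1$, or of $A_1$ on $\Omega\times\Omega$. They compare with earlier work as follows.

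\begin{itemize}[leftmargin=2em]
\item On a Lipschitz domain, the coefficients of \cite{Cov22} are admissible with $\tau=1$ and $\gamma\in C^{2s+\eps}$. The isotropy assumption made there gives $\sigma=\Id/n$. So Theorem \ref{main} applies to all of them without \eqref{ingauge}. If the isotropy assumption is dropped too, Theorem \ref{main} still applies when $s\ge1/2$ or $n\le2$, and Theorem \ref{generic} applies for all but countably many $s$. For non-Lipschitz $\Omega$ see Remark \ref{general-domain}.
\item Every admissible isotropic coefficient $A=a(x,y)\Id$ with symmetric $a$ is determined, for all $n$ and $s$. The separable case under \ref{M2} is the theorem of \cite{UZ26}. Under \ref{M1} we also obtain uniqueness for $L^\infty$ coefficients from disjoint sets, which is not covered there.
\end{itemize}

We do not know whether $S$ can be non-empty, and we do not treat discontinuous profiles when $n\ge5$ and $s\ge n/(2n-4)$. These cases are discussed in Section \ref{sec-limits}.

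\medskip
The proofs use neither a Liouville reduction nor an Alessandrini identity. The exterior acts on $\Omega$ through the local operator
\[
L:=\Gamma:\nabla^2,\qquad\Gamma:=(\tr\gamma)\Id+2s\gamma,
\]
whose adjoint already appears in the proof of \cite[Lemma 6.1]{Cov22}. We show that the data determine $L^*GL$, where $G$ is the Green operator of $\mathbf C^s_A$ in $\Omega$. The main step is to separate the three factors. We first recover $\Gamma$ up to a scalar function $m$. For Theorem \ref{main} this uses unique continuation for $L^*$. For Theorem \ref{generic} it uses the analytic dependence of $L$ on $s$, in the spirit of the generic uniqueness arguments of \cite{SU91}. We then obtain $G_1=mG_2m$, and hence $a_2(x,y)=m(x)m(y)a_1(x,y)$. So a relation like \eqref{ingauge} is a consequence of the data. Finally we prove that $m=1$.

\subsection{Organization of the rest of the article}
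Section \ref{sec-prel} contains an antilocality lemma and the facts we need about $L$ and $L^*$. Section \ref{sec-oper} describes the operator, its gauge and its relation to $L$. Section \ref{sec-dn} treats the direct problem and derives the integral identity. In Section \ref{sec-factor} the problem is reduced to a scalar factor, which is eliminated in Section \ref{sec-proof}. Section \ref{sec-limits} is about the limits of the results.

\section{Preliminaries}\label{sec-prel}

\subsection{Notation and fractional operators}
Functions are real valued unless stated otherwise. We write $\Sym$ for the symmetric $n\times n$ matrices, $M:N=\sum_{i,j}M_{ij}N_{ij}$ and $|M|^2=M:M$. For a matrix field $N$ we put $\nabla^2:N=\sum_{i,j}\partial_i\partial_jN_{ij}$, in the sense of distributions. Elements of $L^2(\Omega)$ are extended by zero, and $\langle\cdot,\cdot\rangle$ denotes the $L^2$ product or the corresponding duality. The space $\Hs$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. For Lipschitz $\Omega$ it consists of all $u\in H^s(\R^n)$ supported in $\overline\Omega$ \cite[Theorem 3.29]{McL00}.

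Let $C_{n,s}>0$ be the constant in the singular integral formula for $(-\Delta)^s$. The fractional gradient $\nabla^s:H^s(\R^n)\to L^2(\R^{2n},\R^n)$ is
\[
\nabla^su(x,y):=\sqrt{C_{n,s}/2}\;\big(u(y)-u(x)\big)\frac{x-y}{|x-y|^{n/2+s+1}},
\]
and $(\nabla\cdot)^s$ is its adjoint. We also need the matrix kernel
\[
H(z):=\frac{C_{n,s}}{2s(n+2s)}\,\frac{(n+2s)\,z\otimes z-|z|^2\Id}{|z|^{n+2s+2}},\qquad z\ne0 .
\]

\subsection{Antilocality}
The next lemma is a matrix version of the unique continuation property of the fractional Laplacian \cite{GSU20,UZ26}. We prove it by the heat semigroup method of \cite{GU21,FGKU21}.

\begin{lemma}\label{antilocal}
Let $N:\R^n\to\Sym$ belong to $L^1+L^\infty$ and vanish in a non-empty open set $W$. If $\int N(x):H(x-y)\,dx=0$ for $y\in W$, then $\nabla^2:N=0$ in $\R^n$.
\end{lemma}

\begin{proof}
After shrinking $W$ we have $\dist(W,\supp N)>0$. Let $p_t$ be the heat kernel. For some $c_0>0$,
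\[
\int_0^\infty p_t(z)\frac{dt}{t^{1+s}}=\frac{c_0}{|z|^{n+2s}},\qquad
\int_0^\infty p_t(z)\frac{dt}{t^{2+s}}=\frac{2(n+2s)c_0}{|z|^{n+2s+2}} .
\]
Since $\nabla^2p_t=\big(\frac{z\otimes z}{4t^2}-\frac{\Id}{2t}\big)p_t$, the kernel $H$ is a positive multiple of $\int_0^\infty\nabla^2p_t\,t^{-s}dt$. The function
\[
U(t,y):=\int N(x):\nabla^2p_t(x-y)\,dx=\big(p_t*(\nabla^2:N)\big)(y)
\]
solves the heat equation. By the Gaussian bounds and the separation of supports,
\[
|\partial_y^\alpha U(t,y)|\le C_\alpha\,t^{-1-|\alpha|/2}e^{-c/t},\qquad y\in W,\ t>0 .
\]
The hypothesis and Fubini's theorem give $\int_0^\infty U(t,y)t^{-s}dt=0$ in $W$. Apply $\Delta_y^j$, use $\Delta_y^jU=\partial_t^jU$, and integrate by parts $j$ times. This yields $\int_0^\infty U(t,y)t^{-s-j}dt=0$ for all $j\ge0$.

Hence, for fixed $y\in W$, all moments of $g(\lambda):=U(1/\lambda,y)\lambda^{s-2}$ on $(0,\infty)$ vanish. As $|g(\lambda)|\le C\lambda^{s-1}e^{-c\lambda}$, the Fourier transform of $g$ is analytic in a strip, and so $g=0$. Thus $U(t,\cdot)$ vanishes in $W$, and in $\R^n$ by real analyticity. Let $t\to0$.
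\end{proof}

\subsection{Equations in double divergence form}
In this subsection $\gamma:\R^n\to\Sym$ is measurable, bounded and uniformly positive definite, and
\begin{equation}\label{Gamma}
\sigma:=\gamma/\tr\gamma,\qquad\Gamma:=(\tr\gamma)\Id+2s\gamma=(\tr\gamma)(\Id+2s\sigma).
\end{equation}

\begin{lemma}\label{ucp}
Suppose that $n\le2$ or that $\sigma$ is Lipschitz. Let $V\subset\R^n$ be open and connected, and let $u\in L^2_{\rm loc}(V)$ solve $\nabla^2:(\Gamma u)=0$ in $V$. If $u$ vanishes in a non-empty open subset of $V$, then $u=0$.
\end{lemma}

\begin{proof}
If $n=1$, then $\Gamma u$ is affine and the claim is clear.

Let $n=2$. We use the classical link with quasiregular maps. By connectedness we may assume that $V$ is a disc. Put $M:=\Gamma u$ and $J:=\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$. The vector field $\nabla\cdot M$ is divergence free, so it equals $(-\partial_2q,\partial_1q)=\nabla\cdot(qJ)$ for some distribution $q$. Since $\nabla q\in H^{-1}_{\rm loc}$, we have $q\in L^2_{\rm loc}$. On a small disc where $u=0$ the function $q$ is constant, and we take this constant to be zero. The rows of $M-qJ$ are divergence free, so $M-qJ$ is the cofactor matrix of $\nabla F$ for some $F\in H^1_{\rm loc}(V,\R^2)$. Choose $K\ge2$ with $|\Gamma|^2\le K\det\Gamma$. Then
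\[
|\nabla F|^2=|M|^2+2q^2\le K(\det M+q^2)=K\det\nabla F,
\]
so $F$ is quasiregular. By Sto\"ilow factorization \cite[Theorem 5.5.1]{AIM09}, $F$ is a holomorphic function composed with a homeomorphism. Being constant on a disc, $F$ is constant. Hence $M=0$.

Let $n\ge3$. Absorbing $\tr\gamma$ into $u$, we may assume that $\Gamma=\Id+2s\sigma$ is Lipschitz. The mollifications $u_\eps=\phi_\eps*u$ satisfy
\[
\nabla\cdot(\Gamma\nabla u_\eps)=\nabla\cdot F_\eps,\qquad F_\eps(x):=\int\big(\Gamma(x)-\Gamma(y)\big)\nabla\phi_\eps(x-y)\,u(y)\,dy .
\]
The fields $F_\eps$ are bounded in $L^2_{\rm loc}$, so Caccioppoli's inequality gives $u\in H^1_{\rm loc}(V)$. Therefore $\nabla\cdot(\Gamma\nabla u+bu)=0$ with $b:=\nabla\cdot\Gamma\in L^\infty$. For such equations, with Lipschitz uniformly elliptic $\Gamma$ and bounded $b$, an $H^1_{\rm loc}$ solution that vanishes in an open set vanishes identically \cite{KT01}.
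\end{proof}

We shall refer to the following injectivity property:
\begin{equation}\tag{I}\label{I}
u\in L^2(\Omega)\ \text{ and }\ \nabla^2:(\Gamma u)=0\text{ in }\R^n\quad\Longrightarrow\quad u=0 .
\end{equation}
It says that $\{(\Gamma:\nabla^2h)|_\Omega:h\in C_c^\infty(\R^n)\}$ is dense in $L^2(\Omega)$. It holds under the hypotheses of Lemma \ref{ucp}. The next lemma gives it without unique continuation.

Let $n\ge3$, let $D\supset\overline\Omega$ be an open ball, and define $s_*$ from $\sigma|_\Omega$ as in \eqref{sstar}. Extend $\sigma|_\Omega$ to a map $\tilde\sigma$ from $\overline D$ into the convex set of positive semidefinite matrices of trace one. We take $\tilde\sigma$ continuous if $\sigma|_\Omega$ is uniformly continuous, and measurable otherwise. Set
\[
\mathcal L_t:=\Delta+2t\,\tilde\sigma:\nabla^2 .
\]

\begin{lemma}\label{cordes}
For $t\in[0,s_*)$, the map $\mathcal L_t:H^2(D)\cap H^1_0(D)\to L^2(D)$ is an isomorphism. In particular, \eqref{I} holds if $s<s_*$.
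\end{lemma}

\begin{proof}
For continuous coefficients this is \cite[Theorem 9.15]{GT01}. In the measurable case we check the Cordes condition. Let $M:=\Id+2t\tilde\sigma$ and $\mu:=\tr M/|M|^2$. Since $|\tilde\sigma|\le\tr\tilde\sigma=1$,
\[
|\Id-\mu M|^2=n-\frac{(\tr M)^2}{|M|^2}\le n-\frac{(n+2t)^2}{n+4t+4t^2}=1-\frac{(1+2t)\big(n-2t(n-2)\big)}{n+4t+4t^2}<1 .
\]
The Miranda--Talenti inequality \cite{Tal65} states that $\|\nabla^2h\|_{L^2(D)}\le\|\Delta h\|_{L^2(D)}$ on $H^2\cap H_0^1$. Hence $\mu\mathcal L_t=\Delta-(\Id-\mu M):\nabla^2$ is inverted by a Neumann series.

Finally, $\Gamma:\nabla^2=(\tr\gamma)\mathcal L_s$ in $\Omega$, and every element of $H^2(D)$ is a limit in $H^2(\Omega)$ of functions in $C_c^\infty(\R^n)$. This gives \eqref{I}.
\end{proof}

\begin{lemma}\label{hessians}
Let $\ell:=n(n+1)/2-1$. There is an at most countable set $S\subset(0,s_*)$ such that, for every $t\in(0,s_*)\setminus S$, there are solutions $h_1,\dots,h_\ell\in H^2(D)$ of $\mathcal L_th=0$ whose Hessians are linearly independent at almost every point of $D$.
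\end{lemma}

\begin{proof}
The complex $t$ for which $\mathcal L_t$ is invertible form an open set. Let $O$ be its connected component containing $[0,s_*)$. Take an orthonormal basis $E_1,\dots,E_\ell$ of the trace-free matrices in $\Sym$, and put
\[
P_i(x):=\tfrac12E_ix\cdot x,\qquad h_i(t):=P_i-\mathcal L_t^{-1}(\mathcal L_tP_i),\qquad t\in O .
\]
Then $\mathcal L_th_i(t)=0$, $h_i(0)=P_i$, and $t\mapsto h_i(t)\in H^2(D)$ is holomorphic.

Cover $O$ by countably many discs with closure in $O$. On each closed disc the Taylor series of $\nabla^2h_i(t)$ converges absolutely in $L^2(D)$, hence absolutely at almost every $x$. For almost every $x$ these sums agree on a countable dense subset of each overlap, and so on the whole overlap. We may thus choose representatives such that, for almost every $x$,
\[
\delta(t,x):=\det\big(E_i:\nabla^2h_j(t)(x)\big)_{i,j=1}^\ell
\]
is holomorphic in $t\in O$, with $\delta(0,x)=1$.

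Let $Z_t:=\{x\in D:\delta(t,x)=0\}$ and $S:=\{t\in(0,s_*):|Z_t|>0\}$. Suppose that $S$ is uncountable. Then there are $\eps>0$ and infinitely many distinct $t_k$ in a compact subset of $(0,s_*)$ with $|Z_{t_k}|\ge\eps$. Since $|D|<\infty$, the set of points lying in infinitely many $Z_{t_k}$ has measure at least $\eps$. For almost every such point $x$, the zeros of $\delta(\cdot,x)$ accumulate in $O$. This contradicts $\delta(0,x)=1$.
\end{proof}

\section{The anisotropic fractional conductivity equation}\label{sec-oper}

\subsection{Assumptions}
Let $A$ be admissible. Then $\gamma$ is symmetric, bounded and uniformly positive definite, and we define $\Gamma$ by \eqref{Gamma}. The symmetry of $A^\sym$ in $x,y$ shows that $\gamma/\tau$ is a constant matrix $\gamma_\infty$ in $\R^n\setminus\Omega$. Accordingly
\[
\gamma=\tau\gamma_\infty,\qquad\Gamma=\tau\Gamma_\infty\qquad\text{in }\R^n\setminus\Omega .
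\]
The linear map $\gamma\mapsto\Gamma$ is injective, because $\tr\Gamma=(n+2s)\tr\gamma$.

The pair $(\tau,\gamma)$ may be replaced by $(c\tau,\gamma/c)$ with a constant $c>0$. This leaves $\sigma$ unchanged and divides $\gamma_\infty$ by $c^2$. In \ref{M1} we mean that the two pairs can be chosen with $\tau_1=\tau_2$. Under \ref{M2} we normalize them by $\tr\gamma_{1,\infty}=\tr\gamma_{2,\infty}=1$.

\subsection{The operator}
For $u,v\in H^s(\R^n)$, the definition of $\nabla^s$ gives
\begin{equation}\label{form}
B_A(u,v):=\langle\mathbf C^s_Au,v\rangle=\frac12\iint k(x,y)\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)\,dx\,dy,
\end{equation}
where $k(x,y):=C_{n,s}\,a(x,y)|x-y|^{-n-2s}$. If $u$ and $v$ live on sets at positive distance, then
\begin{equation}\label{offdiag}
B_A(u,v)=-\iint k(x,y)u(x)v(y)\,dx\,dy .
\end{equation}
Hence $\mathbf C^s_{A_1}=\mathbf C^s_{A_2}$ if and only if $a_1=a_2$ almost everywhere. This proves the ``if'' parts of both theorems.

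\begin{remark}\label{gauge}
Let $n\ge2$ and $0\le\chi\in C_c^\infty(\Omega)$, $\chi\not\equiv0$. The coefficient
\[
A_2(x,y):=A_1(x,y)+\chi(x)\chi(y)\big(|x-y|^2\Id-(x-y)\otimes(x-y)\big)
\]
satisfies $a_2=a_1$ and $A_2^\sym\ne A_1^\sym$. The added term is positive semidefinite. Each of its entries is a finite sum $\sum\pm\phi_i(x)\phi_i(y)$ with $\phi_i\in C_c^\infty(\Omega)$. So $A_2$ is admissible if $A_1$ is, and it lies in the class of \cite{Cov22} if $A_1$ does. Question Q2 of \cite{Cov22} therefore has a negative answer as stated, and the conclusion $a_1=a_2$ cannot be strengthened. A related splitting into parts parallel and perpendicular to $x-y$ occurs for magnetic potentials in \cite{Cov20b}.
\end{remark}

\subsection{The reduction lemma}
The following identity is a form of one used in \cite{CdHS23,Cov22}.

\begin{lemma}\label{reduction}
For almost all $x\in\R^n$ and $y\in\R^n\setminus\Omega$ we have $k(x,y)=\tau(y)\,\Gamma(x):H(x-y)$.
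\end{lemma}

\begin{proof}
For a unit vector $\theta$,
\[
\Gamma:\big((n+2s)\theta\otimes\theta-\Id\big)=(n+2s)\big(\tr\gamma+2s\,\gamma:(\theta\otimes\theta)\big)-(n+2s)\tr\gamma=2s(n+2s)\,\gamma:(\theta\otimes\theta).
\]
Now use \ref{H2}.
\end{proof}

\section{The DN map and the integral identity}\label{sec-dn}

\subsection{Well-posedness}
Suppose that $u\in H^s(\R^n)$ vanishes outside a ball of radius $r$. Keeping in \eqref{form} only the pairs with one point outside the ball, we get from \ref{H1}
\begin{equation}\label{poincare}
\|u\|_{L^2}^2\le Cr^{2s}B_A(u,u),\qquad C=C(n,s,\nu).
\end{equation}
So $B_A$ is an equivalent inner product on $\Hs$. The Green operator $G:L^2(\Omega)\to\Hs$ is defined by
\[
B_A(GF,\phi)=\langle F,\phi\rangle\qquad\text{for all }\phi\in\Hs .
\]
It is bounded, symmetric and positive definite on $L^2(\Omega)$. It is the inverse of the self-adjoint operator associated with the closed form $B_A$ on $\Hs$. Thus the spectral theorem gives, for $u\in L^2(\Omega)$,
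\begin{equation}\label{legendre}
\sup_{F\in L^2(\Omega)}\big(2\langle F,u\rangle-\langle GF,F\rangle\big)=\begin{cases}B_A(u,u)&\text{if }u\in\Hs,\\+\infty&\text{otherwise}.\end{cases}
\end{equation}

For $f\in C_c^\infty(\Omega_e)$ define $Kf\in L^\infty(\Omega)$ by $Kf(x):=\int k(x,y)f(y)\,dy$. By \eqref{offdiag}, $B_A(f,\phi)=-\langle Kf,\phi\rangle$ for $\phi\in\Hs$. Hence $u^f:=f+GKf$ is the unique weak solution of \eqref{direct}, in the sense that $u^f-f\in\Hs$ and $B_A(u^f,\cdot)$ vanishes on $\Hs$. For $g\in C_c^\infty(\Omega_e)$,
\begin{equation}\label{dn}
\langle\Lambda_Af,g\rangle=B_A(u^f,g)=B_A(f,g)-\langle GKf,Kg\rangle .
\end{equation}
If $f$ and $g$ have disjoint supports, then \eqref{offdiag} and Lemma \ref{reduction} also give
\begin{equation}\label{dn2}
\langle\Lambda_Af,g\rangle=-\int\tau(y)g(y)\int u^f(x)\,\Gamma(x):H(x-y)\,dx\,dy .
\end{equation}

From now until the end of Section \ref{sec-proof}, $A_1$ and $A_2$ are admissible, \eqref{data} holds, and \ref{M1} or \ref{M2} is in force. We write $B_j:=B_{A_j}$.

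\subsection{Exterior determination}
As in \cite{UZ26}, we concentrate the data at Lebesgue points.

\begin{lemma}\label{exterior}
Under \ref{M2} we have $\tau_1=\tau_2$ almost everywhere in $W_1\cap W_2$.
\end{lemma}

\begin{proof}
Let $x_0\in W_1\cap W_2$ be a Lebesgue point of $\tau_1$ and $\tau_2$. Take $f,g\in C_c^\infty(\R^n)$ with disjoint supports. Put $f_r:=r^{s-n/2}f((\cdot-x_0)/r)$, and define $g_r$ likewise. As $r\to0$ their $L^1$ norms tend to zero, and so does the last term of \eqref{dn}. By \eqref{offdiag} and scaling,
\[
\lim_{r\to0}\langle\Lambda_{A_j}f_r,g_r\rangle=-\tau_j(x_0)^2\iint\Gamma_{j,\infty}:H(x-y)\,f(x)g(y)\,dx\,dy .
\]
Since $f,g$ are arbitrary, the computation in Lemma \ref{reduction} gives $\tau_1(x_0)^2\gamma_{1,\infty}=\tau_2(x_0)^2\gamma_{2,\infty}$. Take traces.
\end{proof}

\subsection{The integral identity}
Write $L_jh:=(\Gamma_j:\nabla^2h)|_\Omega$.

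\begin{proposition}\label{identity}
We have $\gamma_{1,\infty}=\gamma_{2,\infty}$, and for all $h,h'\in C_c^\infty(\R^n)$
\begin{equation}\label{key}
\langle G_1L_1h,L_1h'\rangle=\langle G_2L_2h,L_2h'\rangle .
\end{equation}
\end{proposition}

\begin{proof}
By \ref{M1} or Lemma \ref{exterior}, there are balls $V_1\Subset W_1$ and $V_2\Subset W_2$ with disjoint closures on which $\tau_1=\tau_2=:\tau$. Let $f\in C_c^\infty(V_1)$. The field $N:=\Gamma_1u_1^f-\Gamma_2u_2^f$ is integrable and vanishes in $V_2$. By \eqref{data} and \eqref{dn2}, Lemma \ref{antilocal} applies, so $\nabla^2:N=0$ in $\R^n$.

In $V_1$ we have $N=\tau f(\Gamma_{1,\infty}-\Gamma_{2,\infty})$. Test the equation with a function in $C_c^\infty(V_1)$ that equals $\frac12Ex\cdot x$ near $\supp f$, where $E\in\Sym$. We get $(\Gamma_{1,\infty}-\Gamma_{2,\infty}):E\int\tau f=0$. Hence $\gamma_{1,\infty}=\gamma_{2,\infty}$. (This step parallels the proof for separated sets in \cite{Lin26}.)

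It follows that $N=\Gamma_1G_1K_1f-\Gamma_2G_2K_2f$. Test $\nabla^2:N=0$ with $h$, and use the symmetry of $G_j$ and Lemma \ref{reduction}:
\[
0=\langle K_1f,G_1L_1h\rangle-\langle K_2f,G_2L_2h\rangle=\int\tau(y)f(y)\int N'(x):H(x-y)\,dx\,dy,
\]
where $N':=\Gamma_1G_1L_1h-\Gamma_2G_2L_2h$. The field $N'$ is integrable, vanishes in $V_1$ and does not depend on $f$. A second application of Lemma \ref{antilocal} gives $\nabla^2:N'=0$. Testing with $h'$ yields \eqref{key}.
\end{proof}

\section{Reduction to a scalar factor}\label{sec-factor}

Define a function $m$, bounded above and below by positive constants, by
\[
m:=\frac{\tr\gamma_2}{\tr\gamma_1}\ \text{ in }\Omega,\qquad m:=\frac{\tau_2}{\tau_1}\ \text{ in }\R^n\setminus\Omega .
\]
We first show that every test function for $A_2$ has a counterpart for $A_1$ with no larger energy.

\begin{lemma}\label{transfer}
For every $\psi\in\Hs$ there is $u\in\Hs$ such that
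\[
\nabla^2:(\Gamma_1u)=\nabla^2:(\Gamma_2\psi)\ \text{ in }\R^n,\qquad B_1(u,u)\le B_2(\psi,\psi).
\]
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(\R^n)$. By the Cauchy--Schwarz inequality and \eqref{key},
\[
\langle L_2h,\psi\rangle^2=B_2(G_2L_2h,\psi)^2\le B_2(\psi,\psi)\langle G_2L_2h,L_2h\rangle=B_2(\psi,\psi)\,B_1(G_1L_1h,G_1L_1h).
\]
So $G_1L_1h\mapsto\langle L_2h,\psi\rangle$ is a well defined functional on a subspace of the Hilbert space $(\Hs,B_1)$, of norm at most $B_2(\psi,\psi)^{1/2}$. Let $u$ be its Riesz representative in the closure of this subspace. Then $\langle L_2h,\psi\rangle=B_1(G_1L_1h,u)=\langle L_1h,u\rangle$ for all $h$.
\end{proof}

\begin{proposition}\label{profile}
Under the hypotheses of Theorem \ref{main}, or those of Theorem \ref{generic} with $S$ given by Lemma \ref{hessians} for $\sigma_1$, we have $\Gamma_2=m\Gamma_1$ almost everywhere in $\Omega$.
\end{proposition}

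\begin{proof}
The claim is trivial if $n=1$ or if $\sigma_1=\sigma_2$ in $\Omega$. In the other cases it suffices to show, for almost every $x_0\in\Omega$, that
\begin{equation}\label{annihilator}
E\in\Sym,\quad\Gamma_1(x_0):E=0\quad\Longrightarrow\quad\Gamma_2(x_0):E=0 .
\end{equation}
Indeed, the two matrices are then proportional, and their traces identify the factor as $m(x_0)$.

\emph{Case 1: $n=2$, or $n\ge3$ and $\sigma_1$ is Lipschitz.} Let $x_0\in\Omega$ be a Lebesgue point of $\Gamma_1$ and $\Gamma_2$, and let $D_r\Subset\Omega$ be the ball of radius $r$ about $x_0$. Fix a smooth $\psi$ with compact support in the unit ball and $\int\psi=1$. Put $\psi_r:=r^{-n}\psi((\cdot-x_0)/r)$, and let $u_r$ correspond to $\psi_r$ by Lemma \ref{transfer}.

In the connected set $\R^n\setminus\overline{D_r}$ we have $\nabla^2:(\Gamma_1u_r)=0$, and $u_r=0$ in $\Omega_e$. By Lemma \ref{ucp}, $u_r$ vanishes outside $D_r$. Therefore \eqref{poincare} gives
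\[
\|u_r\|_{L^2}^2\le Cr^{2s}B_1(u_r,u_r)\le Cr^{2s}B_2(\psi_r,\psi_r)\le Cr^{-n}.
\]
Let $\Gamma_1(x_0):E=0$. Testing the equation of Lemma \ref{transfer} with a function equal to $\frac12Ex\cdot x$ near $\overline\Omega$, we find
\[
\Big|\int\psi_r\,\Gamma_2:E\Big|=\Big|\int u_r\,\big(\Gamma_1-\Gamma_1(x_0)\big):E\Big|\le C|E|\,r^{-n/2}\|\Gamma_1-\Gamma_1(x_0)\|_{L^2(D_r)} .
\]
As $r\to0$, the left side tends to $|\Gamma_2(x_0):E|$. The right side tends to zero, since $\Gamma_1$ is bounded and $x_0$ is a Lebesgue point. This proves \eqref{annihilator}.

\emph{Case 2: $n\ge3$ and $s\in(0,s_*)\setminus S$.} By approximation, \eqref{key} holds for $h,h'\in H^2(D)$. Let $h_1,\dots,h_\ell$ be the solutions from Lemma \ref{hessians} with $t=s$. Since $L_1h_i=0$, we get $\langle G_2L_2h_i,L_2h_i\rangle=0$, and so $L_2h_i=0$. For almost every $x_0\in\Omega$ the $\ell$ matrices $\nabla^2h_i(x_0)$ are independent, so they span the hyperplane $\{E\in\Sym:\Gamma_1(x_0):E=0\}$. Again \eqref{annihilator} follows.
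\end{proof}

Under the hypotheses of either theorem, $\Gamma_1$ satisfies \eqref{I}, by Lemma \ref{ucp} or Lemma \ref{cordes}. So the next proposition applies.

\begin{proposition}\label{conjugate}
Suppose that $\Gamma_1$ satisfies \eqref{I} and that $\Gamma_2=m\Gamma_1$ in $\Omega$. Then $G_1=mG_2m$, multiplication by $m$ is a bijection of $\Hs$, and
\begin{gather}
B_2(u,v)=B_1(mu,mv)\qquad\text{for all }u,v\in\Hs,\label{conj-form}\\
k_2(x,y)=m(x)m(y)k_1(x,y)\qquad\text{for a.e. }(x,y)\in\R^{2n}.\label{conj-kernel}
\end{gather}
\end{proposition}

\begin{proof}
Since $L_2=mL_1$, identity \eqref{key} reads $\langle(G_1-mG_2m)L_1h,L_1h'\rangle=0$. By \eqref{I} the functions $L_1h$ are dense in $L^2(\Omega)$, so $G_1=mG_2m$. For $u,F\in L^2(\Omega)$ we then have
\[
2\langle F,mu\rangle-\langle G_1F,F\rangle=2\langle mF,u\rangle-\langle G_2(mF),mF\rangle .
\]
Take the supremum over $F$ and use \eqref{legendre}. It follows that $mu\in\Hs$ if and only if $u\in\Hs$, and that $B_1(mu,mu)=B_2(u,u)$ in this case. Polarization gives \eqref{conj-form}.

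Choosing $u,v\in C_c^\infty(\Omega)$ with disjoint supports and using \eqref{offdiag}, we obtain \eqref{conj-kernel} on $\Omega\times\Omega$. Moreover $\Gamma_2=m\Gamma_1$ also outside $\Omega$, because $\gamma_{1,\infty}=\gamma_{2,\infty}$. Hence Lemma \ref{reduction} gives \eqref{conj-kernel} when $y\notin\Omega$. The remaining pairs follow by symmetry.
\end{proof}

\section{Proof of the main theorems}\label{sec-proof}

By \eqref{conj-kernel}, it remains to show that the bounded function $w:=m-1$ vanishes. Under \ref{M1}, $w$ will turn out to be a weak solution in $\Omega$ with zero exterior values. However, we do not know that it has finite energy up to $\partial\Omega$. We get around this by testing with high powers of $w$, using the following inequality.

\begin{lemma}\label{elementary}
For every odd integer $q\ge1$ and all real $\alpha,\beta,\xi,\zeta$,
\[
(\alpha-\beta)(\alpha^q\xi^2-\beta^q\zeta^2)\ge-\frac1q\big(\alpha^{q+1}+\beta^{q+1}\big)(\xi-\zeta)^2 .
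\]
\end{lemma}

\begin{proof}
By symmetry and homogeneity we may take $\alpha=1$ and $\beta\in[-1,1]$. If $\beta\le0$ or $\beta=1$, the left side is non-negative. If $0<\beta<1$, minimizing over $\zeta$ with $\xi-\zeta$ fixed gives
\[
\xi^2-\beta^q\zeta^2\ge-\frac{\beta^q}{1-\beta^q}(\xi-\zeta)^2 .
\]
It remains to note that $\dfrac{(1-\beta)\beta^q}{1-\beta^q}=\dfrac{\beta^q}{1+\beta+\dots+\beta^{q-1}}\le\dfrac1q$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{generic} under \ref{M1}]
Here $w=0$ outside $\Omega$. We write $u_x$ for $u(x)$. The algebraic identity
\[
(m_xu_x-m_yu_y)(m_xv_x-m_yv_y)-m_xm_y(u_x-u_y)(v_x-v_y)=(w_x-w_y)(m_xu_xv_x-m_yu_yv_y),
\]
together with \eqref{conj-form} and \eqref{conj-kernel}, shows that
\begin{equation}\label{harmonic}
\iint k_1(x,y)(w_x-w_y)(m_xu_xv_x-m_yu_yv_y)\,dx\,dy=0\qquad\text{for all }u,v\in\Hs .
\end{equation}
The integral converges absolutely, since its integrand is the difference of two integrable functions.

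Let $d(x):=\dist(x,\R^n\setminus\Omega)$. Fix $b$ with $\max\{0,s-\frac12\}<b<s$, and put $\eta:=d^b$. For $x\in\Omega$ and $y\in\R^n$ we have $|\eta_x-\eta_y|\le\min\{d(x)^{b-1}|x-y|,\,|x-y|^b\}$. Splitting the integral at $|x-y|=d(x)$ gives
\begin{equation}\label{upper}
\int_{\R^n}k_1(x,y)(\eta_x-\eta_y)^2\,dy\le C\,d(x)^{2b-2s},\qquad x\in\Omega .
\end{equation}
As $\Omega$ is Lipschitz and $2b-2s>-1$, the right side is integrable in $\Omega$. Thus $\eta\in\Hs$. The exterior cone condition also gives
\begin{equation}\label{lower}
\int_{\R^n\setminus\Omega}k_1(x,y)\,dy\ge c\,d(x)^{-2s},\qquad x\in\Omega .
\end{equation}

Let $q$ be odd. By Proposition \ref{conjugate}, $u:=\eta/m$ and $v:=(m-1)^q\eta$ belong to $\Hs$, and $muv=w^q\eta^2$. Insert them in \eqref{harmonic}, and set
\[
I_q:=\int_\Omega w^{q+1}d^{2b-2s}\,dx\in[0,\infty).
\]
Pairs with both points outside $\Omega$ contribute nothing. Pairs with exactly one point in $\Omega$ contribute at least $2cI_q$, by \eqref{lower}. Pairs in $\Omega\times\Omega$ contribute at least $-2CI_q/q$, by Lemma \ref{elementary} and \eqref{upper}. Therefore $(c-C/q)I_q\le0$, with $c$ and $C$ independent of $q$. For large $q$ this forces $I_q=0$, that is, $w=0$.
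\end{proof}

Under \ref{M2} we use instead the diagonal part of the DN map, as in the last step of \cite{UZ26}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{generic} under \ref{M2}]
Let $W\Subset W_1\cap W_2$ be a ball, so that $m=1$ in $W$ by Lemma \ref{exterior}. Take $f\in C_c^\infty(W)$. By \eqref{conj-kernel} we have $K_2f=mK_1f$, and hence $\langle G_2K_2f,K_2f\rangle=\langle G_1K_1f,K_1f\rangle$. Then \eqref{data} and \eqref{dn} give $B_1(f,f)=B_2(f,f)$. Since $k_1=k_2$ on $W\times W$, this means
\[
0=\int_Wf(y)^2\int_{\R^n\setminus W}(k_2-k_1)(x,y)\,dx\,dy=\int_Wf(y)^2\tau_1(y)\int w(x)\Gamma_1(x):H(x-y)\,dx\,dy .
\]
The last inner integral is continuous in $y\in W$, so it vanishes there. Lemma \ref{antilocal}, applied to the bounded field $w\Gamma_1$, yields
\[
\nabla^2:(\Gamma_1w)=0\quad\text{in }\R^n .
\]

In the setting of Theorem \ref{main}, Lemma \ref{ucp} now gives $w=0$, since $w$ vanishes in $W$. In the setting of Theorem \ref{generic}, the function $\tau_1w$ solves the constant coefficient elliptic equation $\Gamma_{1,\infty}:\nabla^2(\tau_1w)=0$ in the connected set $\Omega_e$. It is real analytic there and vanishes in $W$, hence in $\Omega_e$. As $|\partial\Omega|=0$, we have $w\in L^2(\Omega)$, and \eqref{I} gives $w=0$.
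\end{proof}

\begin{remark}\label{general-domain}
Theorem 1.2 of \cite{Cov22} is stated for every bounded open set $\Omega$. Our argument recovers it in this generality, and without the isotropy assumption. Indeed, the proofs of \eqref{key} and \eqref{conj-form} use \ref{H2} only for $y\in\Omega_e$, and use no regularity of $\partial\Omega$. Under \eqref{ingauge} we have $m=1+\rho$, and both $\Gamma_2=m\Gamma_1$ and \eqref{conj-kernel} hold by assumption. Property \eqref{I} holds because $\sigma_1$ is uniformly continuous. So \eqref{harmonic} is valid. Choose $u=\rho/m$, and $v\in C_c^\infty(\Omega)$ equal to $1$ on $\supp\rho$. This gives $B_1(\rho,\rho)=0$, hence $\rho=0$.
\end{remark}

\section{The limits of the results}\label{sec-limits}

By Remark \ref{gauge}, no more than $a$ can be recovered. We now show that \ref{H2} cannot simply be omitted, even for isotropic coefficients known on $\Omega_e\times\Omega_e$. The reason is the familiar invariance under changes of variables.

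\begin{proposition}\label{diffeo}
There is a bounded symmetric function $a\not\equiv1$, bounded below by a positive constant and equal to $1$ on $\Omega_e\times\Omega_e$, such that $\Lambda_{a\Id}=\Lambda_{\Id}$.
\end{proposition}

\begin{proof}
Let $\Psi\ne\mathrm{id}$ be a smooth diffeomorphism of $\R^n$ which is the identity outside a compact subset of $\Omega$. Put $J:=|\det\nabla\Psi|$ and
\[
a(x,y):=J(x)J(y)\left(\frac{|x-y|}{|\Psi(x)-\Psi(y)|}\right)^{n+2s}.
\]
This function is bounded above and below, because $\Psi$ is bi-Lipschitz. A change of variables gives $B_{a\Id}(u\circ\Psi,v\circ\Psi)=B_{\Id}(u,v)$. Composition with $\Psi$ preserves $\Hs$ and the exterior values, so the DN maps agree.

Suppose that $a\equiv1$. Letting $y\to\infty$ gives $J\equiv1$. Then $|\Psi(x)-y|=|x-y|$ for all $x\in\R^n$ and $y\in\Omega_e$, which forces $\Psi=\mathrm{id}$.
\end{proof}

The most complete statement would be a positive answer to \textbf{Q} for all admissible coefficients, all $n$ and all $s$. Theorem \ref{main} proves it for $n\le2$. For $n\ge3$ and a non-Lipschitz profile, Theorem \ref{generic} leaves undecided the orders in the countable set $S$. For $n\ge5$ and a profile that is not uniformly continuous, it also leaves undecided the orders $s\ge n/(2n-4)$. We have no counterexample in either case.

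What is missing is information about the local operator $L_1$. Our proof works whenever \eqref{I} holds and the Hessians of the $H^2$ solutions of $L_1h=0$ in a neighbourhood of $\overline\Omega$ span a hyperplane at almost every point of $\Omega$. The argument of Case 1 in Proposition \ref{profile} cannot be extended as it stands, because unique continuation for elliptic equations with H\"older coefficients fails when $n\ge3$ \cite{Pli63,Mil74}.

\end{document}
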